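\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.05in]{geometry}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\title{Pattern-equivariant Poincar\'{e} duality without dual cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton showed that the pattern-equivariant (PE) cohomology and PE homology of a polytopal tiling of $\R^d$ of finite local complexity are Poincar\'{e} dual. We give a short proof which uses no dual tiling, subdivision or cap product. Both theories are computed by one double complex, consisting of the PE functions on pairs of nested cells. Its rows are exact because cells are convex, and its columns are exact because stars are star-shaped. Finite local complexity is not needed. One averaging step gives the corresponding duality for rigid motions.
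\end{abstract}
\maketitle

\section*{Introduction}

A tiling of Euclidean space may be highly ordered and yet have no translational symmetry, as the Penrose tilings show. The symmetry group then says little, and the theory of aperiodic order looks for other invariants. One of the most useful is the \v{C}ech cohomology of the tiling space, for which we refer to \cite{Sad08}. Kellendonk and Putnam \cite{Kel03,KP06} found that over $\R$ it can be read off from the tiling itself, using differential forms which are \emph{pattern-equivariant} (PE), that is, determined at each point by the surrounding pattern. Sadun \cite{Sad07} obtained the integral groups from PE cellular cochains.

Walton \cite{Wal17} introduced the companion homology theory, in which PE functions on cells are regarded as infinite chains. His main theorem \cite[Theorem 2.2]{Wal17} is that the two theories are Poincar\'{e} dual for polytopal tilings of finite local complexity. It allows the cohomology classes of a tiling space to be drawn as cycles on the tiling. In this paper we give a simpler proof, which also removes the complexity assumption:

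{\bf Theorem \ref{thm: PD}}
{\sl Every polytopal tiling $\mf{T}$ of $\R^d$, and in particular every one of finite local complexity, satisfies $H^k(\mf{T}^1) \cong H_{d-k}(\mf{T}^1)$ for all $k$.}

The proof in \cite{Wal17} (see also \cite[\S4.1]{Wal14}) moves between three tilings: $\mf{T}$, its barycentric subdivision and its dual. One constructs and labels the last two, and checks that the dual is cellular and that all three are mutually locally derivable. The classical cap product then identifies cochains on $\mf{T}$ with chains on the dual. To return to $\mf{T}$ one needs a refinement lemma \cite[Lemma 3.2]{Wal17}, proved by pushing PE chains down the skeleta, and applied both to $\mf{T}$ and to its dual.

Here we use only the cells of $\mf{T}$. We consider functions $f(a,b)$ of two cells $a \subseteq b$, taking the coboundary in $a$ and the boundary in $b$. Fixing $b$ gives the cohomology of a convex set, and fixing $a$ gives the local homology of $\R^d$. Thus the augmented rows and columns are products of finite exact complexes. Contracting these in the same way wherever the tiling looks the same shows that the PE rows and columns are exact too, and the theorem follows from a textbook lemma on double complexes.

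The ingredients are classical. The double complex of nested pairs is Zeeman's \cite[\S2]{Zee63}; see also \cite{McC79}, and \cite{WW24} for a recent self-contained treatment of duality by combinatorial sheaves. The pair $(a,b)$ plays the part of the intersection of $b$ with the dual cell of $a$, but that set never has to be constructed. Walton points to Zeeman's spectral sequence in \cite[\S3.3]{Wal17} as a means of studying the failure of duality under rotations, and the device of making one choice for each class of patch, and averaging over its symmetries, appears in his refinement lemma. Our contribution is the observation that this device can be applied directly to Zeeman's complex, after which the auxiliary tilings and the refinement lemma are unnecessary. Related dualities are known for the homology of \'{e}tale groupoids \cite{PY23} and for uniformly bounded (co)homology \cite[\S5]{KKT25}. We use none of these duality theorems, nor classical Poincar\'{e} duality.

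\subsection*{Organisation of Paper} Section \ref{sec: Tilings} gives the definitions. Section \ref{sec: Duality} contains the whole proof of Theorem \ref{thm: PD}, followed by a formula for the isomorphism. In Section \ref{sec: Rotations} we adapt the proof to general coefficients and to rigid motions, recovering \cite[Theorem 3.3]{Wal17}.

\section{Tilings and Pattern-Equivariance} \label{sec: Tilings}

\subsection{Polytopal Tilings}

We follow the definitions of \cite{Wal17}. A \emph{polytopal tiling} $\mf{T}$ of $\R^d$, $d \geq 1$, is a regular CW decomposition of $\R^d$ whose closed cells are convex polytopes, together with a label on each cell. Cells are taken to be closed, and the $d$-cells are called \emph{tiles}. Thus the relative interiors of the cells partition $\R^d$, each cell is a subcomplex and lies in a tile, and a bounded set meets only finitely many cells.

Fix an orientation on every linear subspace of $\R^d$, positive on the zero subspace, and orient each cell as the subspace parallel to it. Translations then respect orientations, and all tiles are oriented alike. Write $[b:a]$ for the incidence number of cells with $\dim b = \dim a + 1$; it vanishes unless $a \subset b$. A $(d-1)$-cell $b$ lies in exactly two tiles, one on each side of it, so
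\begin{equation} \label{eq: fundamental}
\sum_{\text{tiles } t} [t:b] = 0.
\end{equation}

\subsection{Coronas and Matches}

For a tile $t$ let $P_0(t)$ be the subcomplex $t$, and let $P_{i+1}(t)$ be the subcomplex formed by the tiles which meet $P_i(t)$. The \emph{$i$-corona} $P_i(c)$ of a cell $c$ is the intersection of the $P_i(t)$ over all tiles $t \supseteq c$. An \emph{$i$-match at $c$} is a translation $g$ such that $gc$ is a cell and $g$ carries $P_i(c)$ onto $P_i(gc)$, preserving cells and labels. Let $M_i(c)$ be the set of these. Inverses and composites of $i$-matches are $i$-matches. Since $P_1(c)$ contains every cell meeting $c$, a $1$-match at $c$ maps the cells meeting $c$ bijectively to those meeting $gc$, preserving inclusions and incidence numbers.

\begin{lemma} \label{lem: matches} If the cells $c$ and $e$ meet, then $M_{i+1}(c) \subseteq M_i(e)$. In particular, $M_{i+1}(c) \subseteq M_i(c)$. \end{lemma}

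\begin{proof} A tile $t \supseteq e$ meets every tile containing $c$, so $P_i(t) \subseteq P_{i+1}(c)$. Hence the whole construction of $P_i(e)$ takes place inside $P_{i+1}(c)$. If $g \in M_{i+1}(c)$ then $ge$ is a cell meeting $gc$, so that of $P_i(ge)$ takes place inside $P_{i+1}(gc)$. As $g$ identifies these two complexes, it carries $P_i(e)$ onto $P_i(ge)$. \end{proof}

\subsection{PE Cohomology and PE Homology}

An integer-valued function $\psi$ on the $k$-cells is \emph{pattern-equivariant} (\emph{PE}) if there is an $i$ such that $\psi(gc) = \psi(c)$ for all $k$-cells $c$ and all $g \in M_i(c)$. We may always increase $i$, and shall take $i \geq 1$. The group of PE functions on $k$-cells is denoted by $C^k(\mf{T}^1)$ or by $C_k(\mf{T}^1)$, according to whether we apply to it the cellular coboundary or boundary,
\begin{equation} \label{eq: differentials}
(\delta \psi)(a) = \sum_{a'} [a:a'] \, \psi(a'), \qquad (\partial \sigma)(b) = \sum_{b'} [b':b] \, \sigma(b').
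\end{equation}
Both preserve pattern-equivariance, by Lemma \ref{lem: matches}. The resulting groups $H^k(\mf{T}^1)$ and $H_k(\mf{T}^1)$ are the \emph{PE cohomology} and \emph{PE homology} of $\mf{T}$. The superscript $1$ records that patches are compared by translations.

\section{Translational Poincar\'{e} Duality} \label{sec: Duality}

\subsection{Faces and Stars}

For a cell $c$, let $F^k(c)$ be the group of integer-valued functions on the $k$-cells contained in $c$, and let $S_k(c)$ be the group of those on the $k$-cells containing $c$. The formulae \eqref{eq: differentials} define two complexes of finitely generated free Abelian groups,
\begin{align*}
F(c) &\colon \quad 0 \to \Z \to F^0(c) \xrightarrow{\delta} F^1(c) \xrightarrow{\delta} \cdots \xrightarrow{\delta} F^d(c) \to 0, \\
S(c) &\colon \quad 0 \to \Z \to S_d(c) \xrightarrow{\partial} S_{d-1}(c) \xrightarrow{\partial} \cdots \xrightarrow{\partial} S_0(c) \to 0.
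\end{align*}
In both, $\Z$ is included as the constant functions; for $S(c)$ these are cycles by \eqref{eq: fundamental}. A match $g \in M_1(c)$ induces isomorphisms $F(c) \to F(gc)$ and $S(c) \to S(gc)$, which we also call $g$.

\begin{lemma} \label{lem: local} The complexes $F(c)$ and $S(c)$ are exact. \end{lemma}

\begin{proof} The first is the augmented cellular cochain complex of the convex set $c$.

For the second, let $A$ be the subcomplex of cells not containing $c$, so that $S_\bullet(c)$ is the cellular chain complex of the pair $(\R^d,A)$. Pick $x$ in the relative interior of $c$. The set $\R^d \setminus A$ is the union of the relative interiors of the cells containing $c$. It is bounded and, these cells being convex, star-shaped about $x$. Take an open ball $B$ about $x$ which contains it. Moving radially away from $x$ then deformation retracts $A$ onto $\R^d \setminus B \simeq S^{d-1}$. So $H_k(\R^d,A)$ is $\Z$ for $k=d$ and zero otherwise. The constant function $1$ is a $d$-cycle which is not a proper multiple of another, so it generates the $d$-cycles. \end{proof}

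\subsection{Double Complexes}

The following is standard; see \cite[\S8]{BT82}.

\begin{lemma} \label{lem: double} Let $D^{p,q}$, $0 \leq p,q \leq d$, be a double complex with commuting differentials $\delta$ and $\partial$ of bidegrees $(1,0)$ and $(0,1)$, and let $\Tot D$ be its total complex, with differential $\delta + (-1)^p \partial$. Let $\varepsilon \colon E^\bullet \to D^{0,\bullet}$ be a cochain map for which every row
\[
0 \to E^q \xrightarrow{\varepsilon} D^{0,q} \xrightarrow{\delta} \cdots \xrightarrow{\delta} D^{d,q} \to 0
\]
is exact. Then $\varepsilon$ induces an isomorphism $H^\bullet(E) \cong H^\bullet(\Tot D)$. The same holds with rows and columns interchanged. \end{lemma}

\begin{proof} Adjoin $E$ as column $-1$, with $\delta = \varepsilon$ there. The enlarged total complex is the mapping cone of $\varepsilon$, so it suffices to show that it is acyclic. The rightmost non-zero component of a cocycle is killed by $\delta$, so equals $\delta h$ for some $h$. Subtracting the total coboundary of $h$ leaves a cocycle lying further to the left, and after finitely many steps we reach zero. The argument for columns is the same. \end{proof}

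\subsection{PE Poincar\'{e} Duality}

\begin{theorem} \label{thm: PD} Every polytopal tiling $\mf{T}$ of $\R^d$ satisfies $H^k(\mf{T}^1) \cong H_{d-k}(\mf{T}^1)$ for all $k$. \end{theorem}

\begin{proof} Consider integer-valued functions $f(a,b)$ on the pairs of cells $a \subseteq b$ with $\dim a = p$ and $\dim b = d-q$. Let $D^{p,q}$ consist of those which are PE, in the sense that for some $i \geq 1$ we have $f(ga,gb) = f(a,b)$ for all such pairs and all $g \in M_i(a)$. By Lemma \ref{lem: matches}, writing $M_i(b)$ in place of $M_i(a)$ defines the same group. Put
\begin{align*}
(\delta f)(a,b) &= \sum_{a' \subset a} [a:a'] \, f(a',b), & (\varepsilon \sigma)(v,b) &= \sigma(b), \\
(\partial f)(a,b) &= \sum_{b' \supset b} [b':b] \, f(a,b'), & (\eta \psi)(a,t) &= \psi(a),
\end{align*}
where $v$ is a vertex, $t$ a tile, $\sigma$ a chain and $\psi$ a cochain. Every term is defined, since $a' \subset a \subseteq b \subset b'$. The operators $\delta$ and $\partial$ act on different variables, so they commute, and likewise $\partial \varepsilon = \varepsilon \partial$ and $\delta \eta = \eta \delta$. We claim that these maps form exact rows and columns
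\begin{gather}
0 \to C_{d-q}(\mf{T}^1) \xrightarrow{\varepsilon} D^{0,q} \xrightarrow{\delta} \cdots \xrightarrow{\delta} D^{d,q} \to 0, \label{eq: row} \\
0 \to C^p(\mf{T}^1) \xrightarrow{\eta} D^{p,0} \xrightarrow{\partial} \cdots \xrightarrow{\partial} D^{p,d} \to 0. \label{eq: column}
\end{gather}

Without the PE condition, \eqref{eq: row} is the product of the complexes $F(c)$ over the $(d-q)$-cells $c$, and \eqref{eq: column} is the product of the $S(c)$ over the $p$-cells $c$. In either case, an element $(f_c)$ of the product is PE precisely when, for some $i \geq 1$,
\begin{equation} \label{eq: PE}
f_{gc} = g f_c \quad \text{for all } c \text{ and all } g \in M_i(c).
\end{equation}
This condition is preserved by any family of maps on the factors which commutes with $1$-matches. The differentials form such a family, so \eqref{eq: row} and \eqref{eq: column} are complexes.

By Lemma \ref{lem: local} each factor is a finite exact complex of free Abelian groups, so it has a contraction: a map $s_c$ whose anticommutator with the differential is the identity. Call $c$ and $gc$ equivalent when $g \in M_1(c)$. Choose $s_c$ for one cell $c$ in each class, and set $s_{gc} = g s_c g^{-1}$ for the others. This is unambiguous, because only one translation takes $c$ to $gc$. The family $s = (s_c)$ commutes with $1$-matches, so it preserves \eqref{eq: PE} and contracts the PE row or column. This proves the claim.

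Lemma \ref{lem: double}, applied to the columns and to the rows, now gives
\[
H^k(\mf{T}^1) \xrightarrow[\cong]{\ \eta_* \ } H^k(\Tot D) \xleftarrow[\cong]{\ \varepsilon_* \ } H_{d-k}(\mf{T}^1). \qedhere
\]
\end{proof}

The isomorphism $\varepsilon_*^{-1} \eta_*$ does not depend on the contractions, but it can be computed from them. Let $s$ be the contraction of the rows. If $f \in D^{p,q}$ has $p \geq 1$ and $\delta f = \partial f = 0$, then $f = \delta s f$ is cohomologous in $\Tot D$ to $(-1)^p \partial s f$, which is again killed by $\delta$ and $\partial$. When $p = 0$ we have instead $f = \varepsilon s f$. So the dual of a PE $k$-cocycle $\psi$ is represented by the PE $(d-k)$-cycle
\[
(-1)^{k(k+1)/2} \, s (\partial s)^k \eta \psi.
\]

\begin{exmp} Let $d=1$, with tiles oriented to the right. For a tile $t$, we may let $s_t$ send the generator of $F^1(t)$ to the indicator function of the right endpoint of $t$, and send an element of $F^0(t)$ to its value at the left endpoint. The dual of a PE $1$-cochain $\psi$ is then the $0$-chain which places $-\psi(t)$ at the right endpoint of each tile $t$. \end{exmp}

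\section{Duality and Rotations} \label{sec: Rotations}

Theorem \ref{thm: PD} holds with coefficients in any Abelian group $G$: one tensors $F(c)$, $S(c)$ and their contractions with $G$. With one further step, the same proof applies to \emph{rigid motions}, the orientation-preserving isometries of $\R^d$.

Define $M_i^0(c)$ as we did $M_i(c)$, but allowing all rigid motions. Lemma \ref{lem: matches} holds with the same proof. When $g$ takes a cell $e$ to a cell $ge$, let $\sgn(g,e)$ be $1$ if it respects their orientations and $-1$ otherwise. This sign is $1$ on vertices and on tiles, and $[gb:ga] = \sgn(g,a)\sgn(g,b)[b:a]$. A $G$-valued function $\psi$ on $k$-cells is \emph{Euclidean pattern-equivariant} (\emph{ePE}) if, for some $i$, we have $\psi(gc) = \sgn(g,c)\psi(c)$ for all $c$ and all $g \in M_i^0(c)$. These functions give the \emph{ePE cohomology} $H^\bullet(\mf{T}^0;G)$ and the \emph{ePE homology} $H_\bullet(\mf{T}^0;G)$.

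For $K \geq 1$, let $\Iso(c,K)$ be the group of those $g \in M_K^0(c)$ with $gc = c$. It is finite, since it permutes the finitely many vertices of $P_K(c)$, and these affinely span $\R^d$. The next result is \cite[Theorem 3.3]{Wal17}, again without a complexity assumption.

\begin{theorem} \label{thm: ePD} Let $\mf{T}$ be a polytopal tiling of $\R^d$, let $K \geq 1$, and let $G$ be an Abelian group on which multiplication by $\# \Iso(c,K)$ is bijective for every cell $c$. Then $H^k(\mf{T}^0;G) \cong H_{d-k}(\mf{T}^0;G)$ for all $k$. \end{theorem}

\begin{proof} Let $g \in M_1^0(c)$ act on $F(c) \otimes G$ and $S(c) \otimes G$ by
\[
(g\varphi)(ge) = \sgn(g,c)\sgn(g,e)\varphi(e),
\]
and by $\sgn(g,c)$ on the initial copy of $G$. By the properties of $\sgn$ above, these maps are isomorphisms of complexes, and they respect composition. Define $D^{p,q}$ by the condition $f(ga,gb) = \sgn(g,a)\sgn(g,b)f(a,b)$ for $g \in M_i^0(a)$. The rows and columns are then cut out by \eqref{eq: PE} with $M_i^0$ in place of $M_i$, where we may take $i \geq K$.

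Only the transport of contractions needs attention, since several rigid motions may take $c$ to the same cell. Choose one cell $c$ in each class under $K$-matches, and replace its contraction $s_c$ by
\[
\bar{s}_c = \frac{1}{\# \Iso(c,K)} \sum_{h \in \Iso(c,K)} h s_c h^{-1}.
\]
This is again a contraction, and it commutes with $\Iso(c,K)$. So $\bar{s}_{gc} = g \bar{s}_c g^{-1}$, for $g \in M_K^0(c)$, depends only on the cell $gc$. The family $(\bar{s}_c)$ commutes with $K$-matches and hence preserves \eqref{eq: PE}. The rows and columns are therefore exact, and Lemma \ref{lem: double} applies as before. \end{proof}

\end{document}
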